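\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{exmp}[thrm]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

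\title{A Szemer\'edi theorem for self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a self-affine set in $\R^d$ contains a homothetic copy of a prescribed finite pattern whenever its first-level pieces fill a fixed positive proportion of a convex body, are sufficiently small and flat, and have directions that do not concentrate. The proportion may be arbitrarily small, and the translations are restricted only by the requirement that the pieces do not overlap. Examples show that the theorem is false for diagonal systems, and that density cannot be replaced by Hausdorff dimension. We also give a criterion, involving no thickness, for several self-affine sets with unrelated linear parts to intersect. The proofs rest on the polynomial decay of local Gowers norms of every order.
\end{abstract}

\maketitle

\section{Introduction}

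The standard way to find a finite pattern in a given Cantor set is to use the smallness of its gaps. The potential game of Broderick, Fishman and Simmons \cite{BFS} converts large thickness into the non-empty intersection of many translates \cite{FY,Y1,Y2}. Howat, Mitchell and Samuel \cite{HMS} brought self-affine sets into this theory with their matrix potential game, and Howat \cite{H} has since developed an affine notion of thickness. Two restrictions are built into these results. All the sets involved must be adapted to one diagonal matrix, and only a very small proportion of each piece may be removed at the next stage of the construction.

Combinatorics suggests that any positive proportion might be enough. Keep a fixed proportion of the cubes in a fine grid and iterate. By the multidimensional Szemer\'edi theorem \cite{FK}, the resulting set contains any prescribed integer pattern once the grid is fine enough. This argument depends on the lattice, which makes a pattern among the cubes pass to the limit set. In a general self-affine set the pattern has to survive infinitely many further stages, each of which removes most of what is left. Full Hausdorff dimension does not ensure this \cite{Ke}, and neither does full Fourier dimension \cite{Sh}. Sufficient conditions of Fourier-analytic type are given in \cite{Ca,CLP,LP}, and random fractals are treated in \cite{SS}.

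Here we prove a Szemer\'edi theorem for self-affine sets with no lattice structure. A \emph{packing} is a finite family $\Phi$ of affine contractions which map a convex body $\Omega\subset\R^d$ onto subsets of $\Omega$ with disjoint interiors. Its \emph{density} is the proportion of $\Omega$ filled by these pieces. Roughly, $\Phi$ is \emph{$(\Lambda,r)$-spread} if three conditions hold. The pieces have size between $r^\Lambda$ and $r$. Each is thinner in one direction than in the others by a factor $r$. Finally, these directions and their preimages do not concentrate near a hyperplane. The precise conditions (Definition~\ref{def:spread}) concern only $\Omega$ and the linear parts of the maps.

\begin{mainthm}\label{A}
Let $d,M,\Lambda\geq2$ and $\delta_0>0$. There exist $r_0>0$ and $c=c(d,\Lambda)>0$ with the following property. If $r\leq r_0$, then the attractor of any $(\Lambda,r)$-spread packing of density at least $\delta_0$ contains a homothetic copy of every set $P\subset\R^d$ with at most $M$ points whose mutual distances are at least $r^c\diam P$.
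\end{mainthm}

In particular, every fixed finite pattern appears once $r$ is small. Neither of the two main hypotheses can be dropped. There are diagonal systems of density at least $1/100$, with arbitrarily small flat pieces, whose attractors contain no horizontal three-term progression (Proposition~\ref{prop:diagonal}). There are also spread systems of dimension arbitrarily close to $2$ in the plane whose attractors contain no three-term progression at all (Proposition~\ref{prop:behrend}).

Spreading is an automatic consequence of irreducibility. We therefore obtain the following analogue of the statement about grids, where $\Phi_0^n$ is the family of $n$-fold compositions. It applies, for example, to the barycentric subdivision of a triangle.

\begin{maincor}\label{B}
Let $\Phi_0$ be a packing of $\Omega$ of density one, and suppose that the inverses of its linear parts generate a strongly irreducible and proximal semigroup. Let $P\subset\R^d$ be finite and let $\delta_0>0$. For all large $n$, the attractor of every subfamily of $\Phi_0^n$ of density at least $\delta_0$ contains a homothetic copy of $P$. So does the attractor of every packing of $\Omega$ that is sufficiently close to $\Phi_0$.
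\end{maincor}

Theorem~\ref{A} is deduced from an intersection criterion, which plays the part of a gap lemma for any number of sets. The sets may have entirely different linear parts.

\begin{mainthm}\label{C}
Consider $M$ dominated $(\Lambda,r)$-spread packings, with $r$ small, whose attractors have Hausdorff dimension close to $d$. If their approximations at a fixed finite level cross transversally on a set of volume at least $r$, then the attractors have a common point, and their intersection has Hausdorff dimension close to $d$.
\end{mainthm}

The precise statement is Theorem~\ref{thm:main}. Averaging over translations removes the finite-level hypothesis, and leaves dimension as the only condition on size.

\begin{maincor}\label{D}
For $d,M,\Lambda\geq2$ there exist $\eps,r_0>0$ such that the following holds. If $K_1,\dots,K_M$ are attractors of $(\Lambda,r)$-spread packings with $r\leq r_0$ and $\dim_HK_j>d-\eps$, then the set of $(b_1,\dots,b_M)$ with $\bigcap_j(K_j-b_j)\neq\emptyset$ has non-empty interior.
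\end{maincor}

For two Cantor sets, robust intersections are known for generic pairs on the line \cite{MY} and for special constructions in higher dimensions \cite{As}. Corollary~\ref{D} needs no genericity. Our results do not contain those of \cite{HMS}, because diagonal systems are not spread, and because the game handles all $M$-point sets at once, however degenerate. We make no attempt to compute our constants.

The proof follows the overlap of the natural measures from one scale to the next, as is done for random fractals in \cite{SS}. The Cauchy--Schwarz inequality bounds each increment by a local form of the uniformity norms of Gowers \cite{Go}; such norms were applied to fractal sets by Carnovale \cite{Ca}. The main work is to show that these norms decay polynomially. We do this by isolating a class of oscillating functions which is preserved, up to a small error, by multiplicative differentiation. The result is analogous to the uniformity of automatic sequences \cite{BKM}, although the argument is different. At the lowest order we use Kaufman's averaging over directions \cite{Ka} and the scaling of the $L^1$-norm. Related arguments give Fourier decay \cite{LS} and absolutely continuous projections \cite{ARW} of self-affine measures.

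\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and states the two results that we quote. Spread packings are defined and studied in Section~\ref{sec:spread}, and Section~\ref{sec:examples} contains the examples. In Section~\ref{sec:main} we prove the intersection criterion, and in Section~\ref{sec:appl} we apply it to patterns and intersections. The uniformity estimate is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We work in Euclidean space $\R^d$ with $d\geq2$, and write $|E|$ for the Lebesgue measure of a set $E$. Identities between functions hold almost everywhere. The angle between two vectors is the angle between the lines they span. The singular values of a matrix $B$ are $\|B\|=\sigma_1(B)\geq\sigma_2(B)\geq\cdots$.

Unless stated otherwise, all exponents and all constants implied by $\lesssim$ and $O(\cdot)$ depend only on $d$, $\Lambda$ and $M$, and \emph{$r$ is assumed to be small in terms of them}. The letter $L$ always denotes a number with $L\geq1/r$. Thus any implied constant can be absorbed into one factor of $L$.

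Let $\gamma_w(x)=w^{-d}e^{-\pi|x|^2/w^2}$, so that $\widehat{\gamma_w}(\xi)=e^{-\pi w^2|\xi|^2}$. For a bounded, compactly supported real function $f$, put
\[
\Delta_hf(x)=f(x)f(x+h)\quad\text{and}\quad \U_k(f,w)=\E\int\Delta_{h_1}\cdots\Delta_{h_k}f(x)\,dx,
\]
where $h_1,\dots,h_k$ are independent with density $\gamma_w$. The operators $\Delta_h$ commute, and $\E\int\Delta_{h_1}f=\int|\widehat f|^2\,\widehat{\gamma_w}$. Hence $\U_k(f,w)\geq0$, and the expectation does not decrease if one of the $h_j$ is given a smaller width.

\begin{thrm}[Furstenberg and Katznelson \cite{FK}]\label{thm:FK}
For all $M\in\N$ and $\alpha>0$ there is an $N$ such that every subset of $\{1,\dots,N\}^M$ with at least $\alpha N^M$ elements contains points $q,q+me_1,\dots,q+me_M$ with $m\in\N$. Here $e_1,\dots,e_M$ is the standard basis.
\end{thrm}

A semigroup of matrices is \emph{strongly irreducible} if it preserves no finite union of proper non-zero subspaces. It is \emph{proximal} if it contains a matrix with a simple eigenvalue whose modulus exceeds that of all the others. Both properties pass to the transposes. The next theorem is due to Guivarc'h and Raugi, and to Guivarc'h; see \cite[Theorem~III.6.1]{BL} and \cite[Theorem~14.1]{BQ}.

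\begin{thrm}\label{thm:random}
Let finitely many invertible matrices, chosen with positive probabilities, generate a strongly irreducible and proximal semigroup.
\begin{enumerate}
\item[(i)] There is a $\lambda>0$ such that a random product of length $n$ satisfies $\sigma_2\leq e^{-\lambda n}\sigma_1$ with probability tending to one.
\item[(ii)] There are $C,\alpha>0$ and a stationary probability measure on the space of lines which, for every unit vector $v$ and every $t>0$, gives mass at most $Ct^\alpha$ to $\{\R x:|\ip xv|\leq t|x|\}$.
\end{enumerate}
\end{thrm}

\section{Spread packings}\label{sec:spread}

\subsection{Definitions}
Let $\Phi=\{\phi_i\}_{i\in I}$ be a packing of $\Omega$. Denote the linear part of $\phi_i$ by $A_i$, which we always assume to be invertible. For a word $\omega=i_1\cdots i_n$ of length $|\omega|=n$, put
\[
\phi_\omega=\phi_{i_1}\circ\cdots\circ\phi_{i_n},\quad \Omega_\omega=\phi_\omega(\Omega),\quad B_\omega=(A_{i_1}\cdots A_{i_n})^{-1},\quad p_\omega=|\det B_\omega|^{-1}.
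\]
Note that $B_{\omega u}=B_uB_\omega$. We call $\Omega_\omega$ a \emph{piece} of level $n$, and $p_\omega$ its \emph{weight}. The density of $\Phi$ is $\delta=\sum_ip_i\leq1$. The $n$-th approximation is $\Omega^n=\bigcup_{|\omega|=n}\Omega_\omega$, and the attractor is $K=\bigcap_n\Omega^n$.

Choose unit singular vectors $\nn_\omega$ and $\theta_\omega$ with $B_\omega\nn_\omega=\|B_\omega\|\theta_\omega$. Then
\begin{equation}\label{eq:svd}
\big\|B_\omega-\|B_\omega\|\,\theta_\omega\nn_\omega^\tp\big\|=\sigma_2(B_\omega).
\end{equation}
We call $\nn_\omega$ the \emph{normal} of $\Omega_\omega$. In this direction the piece has thickness comparable to $1/\|B_\omega\|$.

\begin{defin}\label{def:spread}
Let $\Lambda\geq2$ and $r\in(0,1)$. The packing $\Phi$ is \emph{$(\Lambda,r)$-spread} if the following hold.
\begin{enumerate}
\item[(S1)] The body $\Omega$ contains a ball of radius $1/\Lambda$ and has diameter at most $\Lambda$. For every $i\in I$,
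\[
\|A_i\|\leq r,\qquad\|B_i\|\leq r^{-\Lambda},\qquad\sigma_2(B_i)\leq r\|B_i\|.
\]
\item[(S2)] For every unit vector $v$ and every $t\geq r$, the letters with $|\ip{\nn_i}v|\leq t$ have total weight at most $\Lambda t^{1/\Lambda}\delta$. The same is true of the letters with $|\ip{\theta_i}v|\leq t$.
\end{enumerate}
It is \emph{dominated} if, in addition, the following holds.
\begin{enumerate}
\item[(S3)] There is a matrix $g$ with $\|g\|,\|g^{-1}\|\leq\Lambda$ such that, for every $i$, the entries of $g^{-1}B_ig$ are positive and within a factor $\Lambda$ of each other.
\end{enumerate}
\end{defin}

These conditions are unchanged if $\Omega$ and $\Phi$ are translated together. By (S1),
\begin{equation}\label{eq:size}
r^{-|\omega|}\leq\|B_\omega\|\leq r^{-\Lambda|\omega|}\quad\text{and}\quad\diam\Omega_\omega\lesssim r^{|\omega|}.
\end{equation}
Since $\Omega$ is convex, $\|\one_\Omega(\cdot+v)-\one_\Omega\|_1\lesssim|v|$. Likewise, the $t$-neighbourhood of $\partial\Omega_\omega$ has volume $O(p_\omega\|B_\omega\|t)$ when $\|B_\omega\|t\lesssim1$.

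\subsection{Properties of spread packings}

\begin{lem}[Dimension and density]\label{lem:dim}
If $\Phi$ is $(\Lambda,r)$-spread, $0<\eps<d$ and $\dim_HK>d-\eps$, then $\delta\geq r^{\Lambda\eps}$.
\end{lem}

\begin{proof}
Each $\Omega_\omega$ is covered by $O(p_\omega\|B_\omega\|^d)$ balls of radius $1/\|B_\omega\|$. The $(d-\eps)$-dimensional sum of the resulting cover of $\Omega^n$ is $O((\delta r^{-\Lambda\eps})^n)$. This tends to zero if $\delta<r^{\Lambda\eps}$.
\end{proof}

The next lemma is an elementary version of the selection of proximal subfamilies in \cite{AMS}.

\begin{lem}[Dominated subfamilies]\label{lem:dominated}
There is a $\Lambda'=\Lambda'(d,\Lambda)$ such that, if $\Phi$ is $(\Lambda,r)$-spread, then $\Phi^4$ contains a dominated $(\Lambda',r)$-spread packing of density at least $\delta^4/\Lambda'$.
\end{lem}

\begin{proof}
Give the letter $i$ probability $p_i/\delta$, and define $t_0$ by $\Lambda t_0^{1/\Lambda}=1/4$. By (S2), two independent letters $i,j$ satisfy
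\begin{equation}\label{eq:pair}
|\ip{\nn_j}{\theta_i}|>t_0\quad\text{and}\quad|\ip{\nn_i}{\theta_j}|>t_0
\end{equation}
with probability at least $1/2$. Let $\eta>0$ be a small constant. Sort the letters into boundedly many classes, in each of which $\nn_i$ and $\theta_i$ vary by at most $\eta$. By the pigeonhole principle there are classes $I_1$ and $I_2$, each of probability $\gtrsim1$, which contain letters $i_0$ and $j_0$ satisfying \eqref{eq:pair}. We take all words $\omega=iji'j'$ with $i,i'\in I_1$ and $j,j'\in I_2$. Their total weight is $\gtrsim\delta^4$.

Let $R=\theta_{j_0}\nn_{j_0}^\tp\theta_{i_0}\nn_{i_0}^\tp$. Then $R^2$ has rank one, norm at most one and trace at least $t_0^4$. It is therefore conjugate to the matrix all of whose entries equal $\operatorname{tr}(R^2)/d$, by a matrix $g$ with $\|g^{\pm1}\|$ bounded in terms of $d$ and $t_0$. Let $\beta$ be the product of the norms of the four factors of $B_\omega$. By \eqref{eq:svd}, $B_\omega/\beta$ is within a constant multiple of $\eta+r$ of $R^2$. This gives (S3) if $\eta$ is small, and also $\|B_\omega\|\gtrsim\beta$.

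Since $\sigma_1\sigma_2$ is submultiplicative, $\sigma_2(B_\omega)\lesssim r^4\|B_\omega\|$, and (S1) follows. Finally, $B_\omega/\beta$ is within $O(r)$ of a multiple of $\theta_{j'}\nn_i^\tp$. So, up to sign, $\nn_\omega$ and $\theta_\omega$ are within $O(r)$ of $\nn_i$ and $\theta_{j'}$. This gives (S2).
\end{proof}

For the rest of this section $\Phi$ is dominated. Let $\Mc$ be the set of matrices $B$ such that the entries of $g^{-1}Bg$ are positive, and any two in the same row or the same column are within a factor $\Lambda$. This is a semigroup containing the $B_i$. All entries of $g^{-1}Bg$ are comparable to $\|B\|$. Hence, for $B,B'\in\Mc$ and $v$ in the cone $g[0,\infty)^d$,
\begin{equation}\label{eq:mult}
\|BB'\|\gtrsim\|B\|\|B'\|\quad\text{and}\quad|Bv|\gtrsim\|B\||v|.
\end{equation}
Let $D(B,B')$ be the largest value of $|\log(x/x')|$ over corresponding entries $x$ of $g^{-1}Bg$ and $x'$ of $g^{-1}B'g$. Multiplying both matrices on the same side by an element of $\Mc$ does not increase $D$. If $D(B,B')\leq1$, then $\|B-B'\|\lesssim D(B,B')\|B\|$.

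\begin{lem}[Flatness]\label{lem:flat}
If $u$ is a non-empty prefix of $\omega$, possibly equal to $\omega$, and $v\perp\nn_u$, then
\[
|B_\omega v|\leq r^{2|u|/3}\|B_\omega\||v|.
\]
In particular, the angle between $\nn_u$ and $\nn_\omega$ is $O(r^{2|u|/3})$.
\end{lem}

\begin{proof}
By \eqref{eq:mult} and the submultiplicativity of $\sigma_1\sigma_2$, we have $\sigma_2(B_u)\leq(Cr)^{|u|}\|B_u\|$ for a constant $C$. Write $\omega=uu'$. Then $|B_\omega v|\leq\|B_{u'}\|\sigma_2(B_u)|v|\lesssim(Cr)^{|u|}\|B_\omega\||v|$, which gives the first assertion. The second follows because $|B_\omega v|\geq\|B_\omega\||\ip{\nn_\omega}v|$.
\end{proof}

\begin{lem}[Non-concentration]\label{lem:nonconc}
Let $a=4\Lambda^2$, let $r^n\leq L^{-a}$ and let $v\neq0$. The words of length $n$ with $|B_\omega v|\leq L^{-a}\|B_\omega\||v|$ have total weight at most $1/L$. The same holds with $B_\omega^\tp$ in place of $B_\omega$.
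\end{lem}

\begin{proof}
Let $j$ be the least integer with $r^{j/(3\Lambda)}\leq1/L$. Then $r^j\geq L^{-3\Lambda-1}$, so $j\leq n$ and $r^{\Lambda j}\geq L^{-a}$. For $\omega=i_1\cdots i_n$, put $v_0=v$ and $v_l=B_{i_l}v_{l-1}$. Call step $l$ \emph{good} if $|\ip{\nn_{i_l}}{v_{l-1}}|>\sqrt r\,|v_{l-1}|$. By (S2), whatever the earlier letters are, the choices of $i_l$ that are not good have weight at most $\Lambda r^{1/(2\Lambda)}\leq r^{1/(3\Lambda)}$. So the words with no good step $l\leq j$ have weight at most $1/L$.

Applying \eqref{eq:svd} to the vector $g(1,\dots,1)$ shows that, for a suitable sign, all coordinates of $\pm g^{-1}\theta_i$ are $\gtrsim1$. If step $l\leq j$ is good, then $v_l$ makes an angle $O(\sqrt r)$ with $\theta_{i_l}$, and so $\pm v_l\in g[0,\infty)^d$. Put $B'=B_{i_{l+1}\cdots i_n}$. By \eqref{eq:mult},
\[
|B_\omega v|\gtrsim\|B'\||v_l|\geq r^{-1}\|B'\||v|\geq r^{-1}r^{\Lambda j}\|B_\omega\||v|.
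\]
Hence $|B_\omega v|>L^{-a}\|B_\omega\||v|$. For the transposes, read the word backwards, exchange $\nn_i$ and $\theta_i$, and replace $g$ by its inverse transpose.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Irreducible tilings}

\begin{prop}\label{prop:tilings}
Let $\Phi_0$ be as in Corollary~\ref{B} and let $\delta_0>0$. There exist $\Lambda$ and $\kappa>0$ such that the following holds for all large $n$. If $\Phi$ is a packing of $\Omega$ that is sufficiently close to $\Phi_0$ in terms of $n$, then every subfamily of $\Phi^n$ of density at least $\delta_0$ contains a $(\Lambda,e^{-\kappa n})$-spread packing of density at least $\delta_0/2$.
\end{prop}

\begin{proof}
Here constants may depend on $\Phi_0$ and $\delta_0$. First consider $\Phi_0$, whose weights form a probability vector. Let $\omega$ be a random word of length $n$. Let $x$ be an independent unit vector spanning a line with the stationary distribution of Theorem~\ref{thm:random}(ii). For a small constant $t_0$ and every $\omega$, we have $|\ip x{\nn_\omega}|>t_0$ with probability at least $1/2$. If this happens and $|B_\omega^\tp v|\leq t\|B_\omega\|$ for a unit vector $v$, then $|\ip{B_\omega x}v|\leq(t/t_0)|B_\omega x|$. By stationarity, the words with $|B_\omega^\tp v|\leq t\|B_\omega\|$ therefore have weight $O(t^\alpha)$, uniformly in $n$, $t$ and $v$. Applying this to the transposes, and decreasing $\alpha$ if necessary, gives the same bound for the words with $|B_\omega v|\leq t\|B_\omega\|$.

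Take $\kappa$ small and put $r=e^{-\kappa n}$. For large $n$, all words of length $n$ satisfy $\|B_\omega^{-1}\|\leq r^2$ and $\|B_\omega\|\leq r^{-O(1)}$. By Theorem~\ref{thm:random}(i), those with $\sigma_2(B_\omega)>r^2\|B_\omega\|$ have weight at most $\delta_0/4$. Discard them.

If $\Phi$ is close enough to $\Phi_0$, its weights at level $n$ are within a factor $2$ of those of $\Phi_0$, and the remaining words satisfy (S1). Suppose that $t\geq r$ and that $|\ip{\nn_\omega}v|\leq t$ for $\Phi$. Then $|B_\omega v|\leq2t\|B_\omega\|$ for $\Phi$, and hence $|B_\omega v|\leq3t\|B_\omega\|$ for $\Phi_0$. Such words have weight $O(t^\alpha)$. The same argument applies to $\theta_\omega$, and (S2) follows.
\end{proof}

\begin{exmp}
Let $\Omega$ be an equilateral triangle with vertices $v_0,v_1,v_2$. Let $\phi$ be the affine map sending them to $v_0$, $(v_0+v_1)/2$ and $(v_0+v_1+v_2)/3$. Composing $\phi$ with the six symmetries of $\Omega$ gives a packing whose pieces form the barycentric subdivision. The inverse of the linear part of $\phi$ has eigenvalues $2$ and $3$, so the semigroup is proximal. An invariant finite set of lines would consist of eigenlines of this matrix, of which there are two. It would also be invariant under rotation by $2\pi/3$, which is impossible. Thus Corollary~\ref{B} applies.
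\end{exmp}

\subsection{Two families without progressions}

The first family shows that (S2) cannot be omitted from Theorem~\ref{A}.

\begin{prop}\label{prop:diagonal}
Let $U\geq10$ be an integer and put $V=U^2+2$. The maps
\[
\phi_{k,l}(x,y)=\Big(\frac{x+k}U,\frac{y+l+k^2/U^2}V\Big),\qquad k,l\in\Z,\quad 0\leq k<U/10,\quad0\leq l<V/10,
\]
form a packing of $[0,1]^2$ of density at least $1/100$, which satisfies (S1) with $\Lambda=3$ and $r=1/U$. Every three-term arithmetic progression in its attractor lies on a vertical line.
\end{prop}

\begin{proof}
Only the last assertion needs proof. The attractor lies in $[0,1/9]^2$. A point $(x_0,y_0)$ of it has digits $(k_n,l_n)$ and successive preimages
\[
x_n=Ux_{n-1}-k_n,\qquad y_n=Vy_{n-1}-l_n-k_n^2/U^2,
\]
which also lie in the attractor. Given three points in progression, write $\partial q=q-2q'+q''$ for the second difference of any associated quantity. Then $\partial x_0=\partial y_0=0$, and $|\partial x_n|,|\partial y_n|\leq2/9$.

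By induction $\partial x_n$ is an integer, so it vanishes, and so does $\partial k_n$. Hence $c_n=\partial(k_n^2)=2(k_n-k_n')^2$ lies in $[0,U^2/50]$. By induction $\partial y_n\in U^{-2}\Z$, and so $V\partial y_{n-1}\equiv2\partial y_{n-1}$ modulo $1$. Therefore
\[
\partial y_n\equiv2\,\partial y_{n-1}-c_n/U^2\pmod1.
\]
The two sides differ by at most $2/3+1/50$, so they are equal. If some $c_n$ were positive, $\partial y_n$ would become negative and then at least double in modulus at each step. This is impossible. Thus $k_n=k_n'=k_n''$ for all $n$.
\end{proof}

For the second family, let $q$ be large and let $S\subseteq\{1,\dots,q\}$ with $\#S\geq\sqrt q$. Let $(R_k)_{k\in S}$ be rotations of the plane through $\#S$ equally spaced angles. For $k,l,m\in S$, put
\[
\phi_{k,l,m}(z)=\frac{(k,l)}{2q}+\frac1{100q}R_k\Big((0,m/q)+\operatorname{diag}\big(1,\tfrac1{10q}\big)R_k^{-1}z\Big).
\]
These maps form a packing $\Phi_S$ of the unit disc, of density $10^{-5}(\#S/q)^3$. Both singular directions of $\phi_{k,l,m}$ are given by $R_k(0,1)$. For $t\geq1/q$, the proportion of letters counted in (S2) is thus $O(t+1/\#S)=O(\sqrt t)$. So $\Phi_S$ is $(\Lambda,1/q)$-spread for an absolute constant $\Lambda$. When $S=\{1,\dots,q\}$, Theorem~\ref{A} applies to $\Phi_S$ and to any fixed proportion of its maps.

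\begin{prop}\label{prop:behrend}
The sets $S$ can be chosen so that the attractor of $\Phi_S$ contains no non-trivial three-term progression, while its Hausdorff dimension tends to $2$ as $q\to\infty$.
\end{prop}

\begin{proof}
Let $S$ be Behrend's progression-free set \cite{Be}, with $\#S\geq qe^{-O(\sqrt{\log q})}$. Take a progression in the attractor. Each of its points is within $1/(50q)$ of the corresponding point $(k,l)/(2q)$. So the second differences of $k$ and $l$ have modulus less than one, and $k$ and $l$ are the same for all three points. Projecting onto $R_k(0,1)$ shows in the same way that $m$ is the same for all three. The points thus lie in one piece, and by iteration they coincide. The density is $q^{-o(1)}$, so the statement about dimension follows from Corollary~\ref{cor:open} below.
\end{proof}

\section{Intersections of spread self-affine sets}\label{sec:main}

Let $\Phi_1,\dots,\Phi_M$ be packings of convex bodies $\Omega_1,\dots,\Omega_M$, with attractors $K_1,\dots,K_M$. Their \emph{transversal set} $T$ consists of the points that lie in a first-level piece of each $\Phi_j$, where the normals of these $M$ pieces are required to make pairwise angles of at least $\sqrt r$.

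\begin{thrm}\label{thm:main}
For $d,M,\Lambda\geq2$ there exist $\eps_0,r_0,C>0$ and $n_0\in\N$ with the following property. Let $r\leq r_0$, and let $\Phi_1,\dots,\Phi_M$ be dominated $(\Lambda,r)$-spread packings of densities $r^{\eps_j}$, where $\eps_j\leq\eps_0$. If
\begin{equation}\label{eq:overlap}
\big|T\cap\Omega_1^{n_0}\cap\dots\cap\Omega_M^{n_0}\big|\geq r,
\end{equation}
then $K_1\cap\dots\cap K_M$ is non-empty and has Hausdorff dimension at least $d-C\sum_j\eps_j$.
\end{thrm}

By Lemma~\ref{lem:dim}, the hypothesis on the densities holds when $\dim_HK_j>d-\eps_0/\Lambda$. The matrix $g$ in (S3) may depend on $j$.

\subsection{Ripples}
The following class of functions contains the increments of the natural measure of a dominated spread packing. The parameter $\rho$ is the scale of oscillation, and $L$ bounds the complexity.

\begin{defin}
A \emph{profile of type $(\rho,L)$} assigns to each $B\in\Mc$ a real function $\Psi_B$ on $\R^d$ such that
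\begin{enumerate}
\item[(R1)] $|\Psi_B|\leq\one_\Omega$ and $\int\Psi_B=0$;
\item[(R2)] $\Psi_B=0$ unless $L^{-1}\leq\rho\|B\|\leq L$;
\item[(R3)] $\|\Psi_B(\cdot+v)-\Psi_B\|_1\leq L|v|$ for all $v\in\R^d$;
\item[(R4)] $\|\Psi_B-\Psi_{B'}\|_1\leq L\,D(B,B')$ for all $B'\in\Mc$.
\end{enumerate}
A \emph{ripple of type $(\rho,L)$} is a function $F=\sum_{|\omega|=n}\Psi_{B_\omega}\circ\phi_\omega^{-1}$, where $\Psi$ is such a profile and $n\geq1$.
\end{defin}

A ripple satisfies $|F|\leq\one_\Omega$, and it remains a ripple if $L$ is increased. By \eqref{eq:size},
\begin{equation}\label{eq:long}
\rho\|B_\omega\|\geq L^{-1}\quad\text{implies}\quad r^{|\omega|}\leq(\rho L)^{1/\Lambda}.
\end{equation}
The next result is proved in the appendix. It says that ripples are uniform of every order on windows only slightly larger than their scale.

\begin{prop}\label{prop:uniform}
For each $k\leq M$ there is a $C(k)\geq1$ with the following property. If $F$ is a ripple of type $(\rho,L)$, and if $\rho\leq L^{-C(k)}$ and $w\geq\rho L^{C(k)}$, then $\U_k(F,w)\leq1/L$.
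\end{prop}

\subsection{A multilinear estimate}
We need a form of the generalised von Neumann inequality.

\begin{lem}\label{lem:vN}
Let $Q$ be a cube, let $1\leq k\leq M$, and let $f_0,\dots,f_k$ be real functions with $|f_j|\leq\one_Q$. Let $h_1,\dots,h_k$ be independent centred Gaussian vectors, possibly degenerate. If $\E\|f_j(\cdot+h_j/\sqrt2)-f_j\|_1\leq\eta|Q|$ for $1\leq j\leq k$, then
\[
\Big|\frac1{|Q|}\int f_0\cdots f_k\Big|^{2^k}\leq\frac1{|Q|}\,\E\int\Delta_{h_1}\cdots\Delta_{h_k}f_0+O(\eta).
\]
\end{lem}

\begin{proof}
The expectation on the right is non-negative, so we may assume that $\eta\leq1$. By rescaling, assume that $|Q|=1$. Put $G=f_0\cdots f_{k-1}$ and $z=h_k/\sqrt2$. Then $\int Gf_k=\int f_k\,\E\,G(\cdot+z)+O(\eta)$. The difference of two independent copies of $z$ has the law of $h_k$, so the Cauchy--Schwarz inequality gives
\[
\Big|\int Gf_k\Big|^2\leq\E\int\prod_{j<k}\Delta_{h_k}f_j+O(\eta).
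\]
This is the case $k=1$. For $k>1$, raise both sides to the power $2^{k-1}$ and use Jensen's inequality. For each value of $h_k$, the functions $\Delta_{h_k}f_j$ satisfy the hypotheses with $2\eta$ in place of $\eta$, and we conclude by induction.
\end{proof}

\begin{prop}\label{prop:multi}
There is a $C_*$ such that the following holds whenever $\Phi_1,\dots,\Phi_M$ are dominated and $(\Lambda,r)$-spread and $\rho\leq L^{-C_*}$. Let $F$ be a ripple of type $(\rho,L)$ for $\Phi_1$. For $j\geq2$, let $f_j\leq1$ be a non-negative linear combination of indicator functions of pieces of $\Phi_j$ with $L^{-1}\leq\rho\|B_\omega\|\leq L$. If $\psi$ is $L$-Lipschitz and $|\psi|\leq1$, then
\[
\Big|\int_T\psi Ff_2\cdots f_M\Big|\leq\frac1L.
\]
\end{prop}

\begin{proof}
Put $k=M-1$, $L_1=L^{2^{k+1}}$ and $w=\rho L_1^{C(k)}$. Let $l$ be the least integer with $r^{2l/3}\leq L_1^{-C(k)-2}$, and put $W=r^{\Lambda l}/L_1$. Note that $W\geq L^{-O(1)}$. We may therefore choose $C_*$ so large that $w$ and $(\rho L)^{1/\Lambda}$ are at most $W/L_1$, and so that Proposition~\ref{prop:uniform} gives $\U_k(F,w)\leq1/L_1$. Call the pieces that occur in $F,f_2,\dots,f_M$ \emph{fine}. By \eqref{eq:long}, they have level greater than $l$ and diameter $O(W/L_1)$.

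Tile $\R^d$ by cubes $Q$ of side $W$. Let $F_Q$ and $f_{j,Q}$ be the sums of those terms of $F$ and $f_j$ whose pieces lie in $Q$. They are bounded by $\one_Q$, and they agree with $F$ and $f_j$ on $Q$ except within distance $O(W/L_1)$ of $\partial Q$. Since $w\leq W/L_1$, it follows that
\begin{equation}\label{eq:sumU}
\sum_Q\U_k(F_Q,w)=\U_k(F,w)+O(1/L_1)\lesssim1/L_1.
\end{equation}
Call $Q$ \emph{regular} if it lies in $T$ and, for each $j$, in a piece of $\Phi_j$ of level $l$. The cubes that meet the boundary of a piece of level $l$ have total volume $O(Wr^{-\Lambda l})=O(1/L_1)$. On every other cube that is not regular, the integrand $\one_T\psi Ff_2\cdots f_M$ vanishes. Also, $\psi$ varies by $O(LW)$ on each cube. Hence
\begin{equation}\label{eq:cubes}
\Big|\int_T\psi Ff_2\cdots f_M\Big|\leq\sum_{Q\text{ regular}}\Big|\int F_Qf_{2,Q}\cdots f_{M,Q}\Big|+O(L^{-2}).
\end{equation}

Fix a regular cube, and let $\nn^{(j)}$ be the normal of the piece of $\Phi_j$ of level $l$ that contains it. This piece is an ancestor of every fine piece of $\Phi_j$ in $Q$. By Lemma~\ref{lem:flat}, such a fine piece satisfies $|B_\omega v|\leq r^{2l/3}L|v|/\rho$ for $v\perp\nn^{(j)}$. Summing over the fine pieces in $Q$, we obtain
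\begin{equation}\label{eq:inv}
\|f_{j,Q}(\cdot+v)-f_{j,Q}\|_1\lesssim r^{2l/3}L^2\frac{|v|}\rho\,|Q|\qquad\text{for }v\perp\nn^{(j)}.
\end{equation}
By (R3), the same bound holds for $F_Q$ when $v\perp\nn^{(1)}$.

By Lemma~\ref{lem:flat} again, the vectors $\nn^{(j)}$ make pairwise angles of at least $\sqrt r/2$. For $j\geq2$ we can thus choose $v_j\perp\nn^{(j)}$ with $\ip{\nn^{(1)}}{v_j}=1$ and $|v_j|\lesssim r^{-1/2}$. Let $z_2,\dots,z_M$ be independent with density $\gamma_w$, and put $h_j=\ip{\nn^{(1)}}{z_j}v_j$. Then $h_j\perp\nn^{(j)}$ and $h_j-z_j\perp\nn^{(1)}$. Both vectors have expected length $O(wL)$, and for that length the right side of \eqref{eq:inv} is $O(|Q|/L_1)$. We apply Lemma~\ref{lem:vN} with the vectors $h_j$, and then use the bound for $F_Q$ to replace each $h_j$ by $z_j$. This gives
\[
\Big|\int F_Qf_{2,Q}\cdots f_{M,Q}\Big|^{2^k}\lesssim|Q|^{2^k-1}\big(\U_k(F_Q,w)+|Q|/L_1\big).
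\]
The regular cubes have total volume $O(1)$. By H\"older's inequality and \eqref{eq:sumU}, the sum in \eqref{eq:cubes} is $O(L_1^{-2^{-k}})=O(L^{-2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
First consider one packing, of density $\delta=r^\eps$. Let $\chi$ equal $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and be linear in between. Write $\omega^-$ for the word $\omega$ with its last letter removed. For $\rho\leq r^2$, put
\[
\mu^\rho=\sum_{|\omega|\geq1}c_\omega\,\delta^{-|\omega|}\one_{\Omega_\omega},\qquad\text{where}\quad c_\omega=\chi(\rho\|B_{\omega^-}\|)-\chi(\rho\|B_\omega\|)\geq0.
\]
The numbers $c_\omega$ sum to one along each infinite word. If $c_\omega\neq0$, then $1<\rho\|B_\omega\|\leq2r^{-\Lambda}$ and $r^{-|\omega|}\leq2/(r\rho)$. Hence $\mu^\rho$ and $\mu^{\rho/2}$ are at most $\rho^{-2\eps}$. Also, $\mu^\rho\geq1$ on $\Omega^n$ as soon as $r^{-n}\geq2/\rho$.

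Put $f=\one_{\Omega^1}-\delta\one_\Omega$. This function has integral zero, and $\|f(\cdot+v)-f\|_1\lesssim r^{-\Lambda}|v|$. Summation by parts gives
\[
\mu^\rho=\one_\Omega+\sum_{|\omega|\geq0}\chi(\rho\|B_\omega\|)\,\delta^{-|\omega|-1}f\circ\phi_\omega^{-1}.
\]
It follows that $\mu^{\rho/2}-\mu^\rho=\sum_{n\geq1}\delta^{-n-1}F_n$, where $F_n$ is the ripple of level $n$ with profile
\[
\Psi_B=\big(\chi(\rho\|B\|/2)-\chi(\rho\|B\|)\big)f.
\]
This profile has type $(\rho,L)$ for every $L\geq r^{-2\Lambda}$. If $F_n\neq0$, then $r^{-n}\leq4/\rho$. So at most $\log(1/\rho)$ terms are non-zero, and each has coefficient at most $\rho^{-2\eps}$.

Now return to the $M$ packings. Put $c=1/(2C_*)$ and $\eps_0=c/(4M)$. Fix an integer $N\geq2\Lambda C_*$, and put $n_0=N+1$. For $q\geq0$, let $\rho_q=2^{-q}r^N$, and let $\nu_q$ be the measure with density $\one_T\prod_j\mu_j^{\rho_q}$. To compare $\nu_{q+1}$ with $\nu_q$, change one factor at a time. Apply Proposition~\ref{prop:multi} with $\rho=\rho_q$ and $L=\rho_q^{-2c}\geq r^{-2\Lambda}$, letting the factor that changes play the role of $\Phi_1$. If $|\psi|\leq1$ and $\psi$ is $\rho_q^{-c}$-Lipschitz, we obtain
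\[
\Big|\int\psi\,d\nu_{q+1}-\int\psi\,d\nu_q\Big|\leq M\log(1/\rho_q)\,\rho_q^{-2M\eps_0}\rho_q^{2c}\leq\rho_q^c.
\]
In particular, the masses of the $\nu_q$ are bounded. Let $\nu$ be a weak limit of a subsequence. It is supported on $\bigcap_jK_j$, and for $\psi$ as above,
\begin{equation}\label{eq:limit}
\Big|\int\psi\,d\nu-\int\psi\,d\nu_q\Big|\lesssim\rho_q^c.
\end{equation}
By \eqref{eq:overlap}, $\nu_0$ has mass at least $r$. Since $\rho_0^c\leq r^2$, the measure $\nu$ is non-zero.

Finally, consider a ball of small radius $t$, and let $q$ be least with $\rho_q^c\leq t^d$. Apply \eqref{eq:limit} to a $(1/t)$-Lipschitz function $0\leq\psi\leq1$ which equals one on the ball and vanishes outside its double. This shows that the $\nu$-measure of the ball is
\[
\lesssim t^d\rho_q^{-2\sum_j\eps_j}+t^d\lesssim t^{\,d-(2d/c)\sum_j\eps_j}.
\]
The mass distribution principle completes the proof.\qed

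\section{Applications to patterns and intersections}\label{sec:appl}

\subsection{Patterns}
We first put Theorem~\ref{thm:FK} into continuous form, by the averaging argument of Varnavides \cite{Va}.

\begin{lem}\label{lem:count}
For each $\alpha>0$ there is a $\beta=\beta(\alpha,d,\Lambda,M)>0$ with the following property. Let $E\subset\R^d$ be measurable, with $|E|\geq\alpha$ and $\diam E\leq\Lambda$, and let $|v_1|,\dots,|v_M|\leq1$. Then
\[
\big|\{(x,s)\in\R^d\times(0,1):x+sv_j\in E\text{ for all }j\}\big|\geq\beta.
\]
\end{lem}

\begin{proof}
Let $V$ be the volume of a ball of radius $\Lambda+M$, and take $N$ from Theorem~\ref{thm:FK} for the proportion $\alpha/(2V)$. Fix $s\in(0,1/N)$. Consider the proportion of $q\in\{1,\dots,N\}^M$ with $x+s\sum_jq_jv_j\in E$. As a function of $x$, it has integral $|E|$ and vanishes outside a set of volume $V$. It is therefore at least $\alpha/(2V)$ on a set of measure at least $\alpha/2$. For such $x$, there exist $q$ and $m<N$ with $x+s\sum_iq_iv_i+smv_j\in E$ for all $j$.

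Some one pair $(q,m)$ serves for a set of $(x,s)$ of measure at least $\alpha/(2N^{M+2})$. The map $(x,s)\mapsto(x+s\sum_iq_iv_i,ms)$ has Jacobian $m\geq1$, and the lemma follows.
\end{proof}

The next theorem contains Theorem~\ref{A}.

\begin{thrm}\label{thm:patterns}
Let $d,M,\Lambda\geq2$ and $\delta_0>0$. There exist $r_0,C>0$ and $c=c(d,\Lambda)>0$ with the following property. Let $r\leq r_0$, and let $K$ be the attractor of a $(\Lambda,r)$-spread packing of density at least $\delta_0$. Let $P$ consist of $M$ points with mutual distances at least $r^c\diam P$. Then, for all $\lambda$ in some open subinterval of $(0,\infty)$, the set $\{x:x+\lambda P\subseteq K\}$ is non-empty and has Hausdorff dimension at least $d-C/|\log r|$.
\end{thrm}

\begin{proof}
By Lemma~\ref{lem:dominated} we may assume, after changing $\Lambda$ and $\delta_0$, that the packing is dominated. For small $r$ we have $\delta\geq r^{\eps_0}$, where $\eps_0$ and $n_0$ are as in Theorem~\ref{thm:main}. Put $t=r^{1/(12d\Lambda)}$ and $c=1/(24d\Lambda)$. Normalise $P=\{b_1,\dots,b_M\}$ so that $b_1=0$ and $\diam P=1$. Its mutual distances are then at least $\sqrt t$.

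We look for the pattern inside a first-level piece $\Omega_i$. This means looking for the vectors $v_{i,j}=B_ib_j/\|B_i\|$ in $K$. Since $|\Omega^{n_0}|\geq\delta_0^{n_0}|\Omega|$, Lemma~\ref{lem:count} gives a $\beta>0$, independent of $r$, $i$ and $P$, such that
\[
Z_i=\{(x,s)\in\R^d\times(0,1):x+sv_{i,j}\in\Omega^{n_0}\text{ for all }j\}
\]
has measure at least $\beta$. We show that, for some $i$, most of $Z_i$ is transversal.

For a vector $v$, let $Y(v)$ be the measure of the set of $(x,s)\in\R^d\times(0,1)$ such that $x$ and $x+sv$ lie in first-level pieces whose normals make an angle less than $\sqrt r$. Take a maximal $\sqrt r$-separated set of directions $e$. Let $E_e$ be the union of the first-level pieces whose normals are within $2\sqrt r$ of $e$. Then $\sum_e|E_e|\lesssim1$, and (S2) gives $|E_e|\lesssim r^{1/(2\Lambda)}$. Bounding $\one_{(0,1)}(s)$ by $e^\pi e^{-\pi s^2}$, we find that
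\[
Y(v)\lesssim\sum_e\int|\widehat{\one_{E_e}}(\xi)|^2e^{-\pi\ip v\xi^2}\,d\xi.
\]
The frequencies $|\xi|\leq t^{-3}$ contribute $O(t^{-3d}\sum_e|E_e|^2)=O(r^{1/(4\Lambda)})$.

Now let $v=v_{i,j}-v_{i,j'}$ with $j\neq j'$, and choose $i$ with probability $p_i/\delta$. Put $b=b_j-b_{j'}$ and fix $\xi$ with $|\xi|>t^{-3}$. By (S2), outside an event of probability $O(t^{1/\Lambda})$ we have $|\ip{\nn_i}b|>t|b|$ and $|\ip{\theta_i}\xi|>t|\xi|$. In that case \eqref{eq:svd} gives
\[
|\ip v\xi|\geq(t^2-r)|b||\xi|\geq\frac1{2\sqrt t}.
\]
By Plancherel's theorem, the mean of $Y(v)$ is $O(r^{1/(4\Lambda)}+t^{1/\Lambda}+e^{-1/(4t)})$, which tends to zero with $r$. So for small $r$ there is a letter $i$ with $\sum_{j\neq j'}Y(v_{i,j}-v_{i,j'})\leq\beta/2$.

For this $i$, translate the packing by each of the $M$ vectors $-sv_{i,j}$. The left side of \eqref{eq:overlap} for these $M$ packings is a continuous function of $s$. Its integral over $(0,1)$ is at least $\beta/2$, so it exceeds $r$ on an interval. For $s$ in this interval, Theorem~\ref{thm:main} shows that $\bigcap_j(K-sv_{i,j})$ is non-empty and has dimension at least $d-C/|\log r|$. If $x$ lies in this set, then
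\[
\phi_i(x)+\frac s{\|B_i\|}b_j=\phi_i(x+sv_{i,j})\in K\quad\text{for all }j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
The first assertion follows from Proposition~\ref{prop:tilings} and Theorem~\ref{A}, since $\Lambda$ does not depend on $n$ and $e^{-\kappa n}\to0$. For the second, apply the same two results with $\delta_0=1/2$ and one large $n$. If $\Phi$ is close to $\Phi_0$, then $\Phi^n$ has density at least $1/2$, and it has the same attractor as $\Phi$.
\end{proof}

\subsection{Intersections of translates}
Together with Lemma~\ref{lem:dim}, the following result gives Corollary~\ref{D}.

\begin{cor}\label{cor:open}
For $d,M,\Lambda\geq2$ there exist $\eps_1,r_0,C>0$ such that the following holds. Let $r\leq r_0$ and $\eps\leq\eps_1$, and let $K_1,\dots,K_M$ be attractors of $(\Lambda,r)$-spread packings of density at least $r^\eps$. For all $(b_1,\dots,b_M)$ in some non-empty open set, $\bigcap_j(K_j-b_j)$ is non-empty and has Hausdorff dimension at least $d-C(\eps+1/|\log r|)$.
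\end{cor}

\begin{proof}
By Lemma~\ref{lem:dominated}, pass to dominated packings of density at least $r^{\eps'}$, where $\eps'=4\eps+O(1/|\log r|)$. If $\eps_1$ and $r_0$ are small, then $\eps'\leq\min\{\eps_0,1/(2Mn_0)\}$. Let $V(b_1,\dots,b_M)$ be the left side of \eqref{eq:overlap} for the packings translated by $-b_j$. This function is continuous.

The integral of $V(0,b_2,\dots,b_M)$ is the volume of the set of $(x_1,\dots,x_M)\in\prod_j\Omega_j^{n_0}$ whose first-level normals make pairwise angles of at least $\sqrt r$. By (S2), this volume is at least $\frac12\prod_j|\Omega_j^{n_0}|\gtrsim\sqrt r$. The integrand vanishes outside a set of volume $O(1)$. Hence $V>r$ on a non-empty open set, and there Theorem~\ref{thm:main} applies.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:uniform}}

Throughout, $\Phi$ is a dominated $(\Lambda,r)$-spread packing, and $F$ is a ripple of type $(\rho,L)$, level $n$ and profile $\Psi$. We may assume that $F\neq0$, so that $r^n\leq(\rho L)^{1/\Lambda}$. We keep the exponent $a$ of Lemma~\ref{lem:nonconc}, and put $J=L^{5d^2}$. The proof has four steps.
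\begin{enumerate}
\item At any coarser level, $F$ is built from at most $J$ functions, up to a small error.
\item The local means of $F$ are small. This is the case $k=1$.
\item The measure $|\widehat F|^2\,d\xi$ gives small mass to every ball of radius much less than $1/\rho$.
\item It follows that $\Delta_hF$ is close to a ripple for most small $h$, and we can use induction on $k$.
\end{enumerate}

\subsection{Passing to a coarser level}

\begin{lem}\label{lem:coarse}
Fix an exponent $b\geq1$ and put $b^*=\Lambda(b+1)+1$. Let $m$ be the least integer with $r^m\leq L^{-b}$, and suppose that $m<n$. For $B\in\Mc$, define $G_B=\sum_{|u|=m}\Psi_{B_uB}\circ\phi_u^{-1}$. Then the following hold.
\begin{enumerate}
\item[(i)] $F=\sum_{|\omega|=n-m}G_{B_\omega}\circ\phi_\omega^{-1}$.
\item[(ii)] $G$ is a profile of type $(\rho,L^{b^*})$, and $G_B=0$ unless $\rho\|B\|\leq L^{1-b}$.
\item[(iii)] Each $G_B$ is a ripple of type $(\rho\|B\|,L^2)$, and $|\widehat{G_B}(\xi)|\lesssim L^{-b}|\xi|$.
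\item[(iv)] Call a word $\omega$ of length $n-m$ \emph{active} if $G_{B_\omega}\neq0$. The active words can be sorted into at most $J$ classes with the following property. If $\widetilde\omega$ is a fixed representative of the class of $\omega$, and $\widetilde G_\omega=G_{B_{\widetilde\omega}}$, then $\|B_{\widetilde\omega}\|$ is comparable to $\|B_\omega\|$, and $\|\widetilde G_\omega-G_{B_\omega}\|_1\leq L^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $B_{\omega u}=B_uB_\omega$. For (ii), note that
\[
L^b\|B\|\leq\|B_uB\|\leq L^{b^*-1}\|B\|\qquad\text{when }|u|=m.
\]
This gives (R2) and the stated bound on $\rho\|B\|$. Condition (R1) is clear. Since $\sum_up_u\leq1$, condition (R3) holds with constant $L\max_u\|B_u\|\leq L^{b^*}$, and (R4) holds with constant $L$.

For (iii), the map $B'\mapsto\Psi_{B'B}$ is a profile of the stated type, by \eqref{eq:mult}. The bound on $\widehat{G_B}$ holds because $G_B$ has mean zero on each piece of level $m$, and these pieces have diameter $O(L^{-b})$.

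For (iv), the logarithms of the entries of $g^{-1}B_\omega g$, for active $\omega$, lie in an interval of length $b^*\log L+O(1)\leq L$. Cut this interval into parts of length $L^{-3}$. This gives at most $J$ classes, each of $D$-diameter at most $L^{-3}$. Now apply (R4) with constant $L$.
\end{proof}

It is important that $J$ does not depend on $b$. We will use the following consequence of Lemma~\ref{lem:nonconc}. Fix $N\geq1$, and suppose that $\rho\leq L^{-C}$, with $C$ large in terms of $b$ and $N$. Then $r^{n-m}\leq(\rho L)^{1/\Lambda}L^{b+1}\leq(JL^N)^{-a}$. In particular $m<n$, and for every $\xi\neq0$,
\begin{equation}\label{eq:generic}
|B_\omega^\tp\xi|>(JL^N)^{-a}\|B_\omega\||\xi|
\end{equation}
holds for all words of length $n-m$ outside a set of weight $1/(JL^N)$.

\subsection{Local means and frequencies}

\begin{lem}\label{lem:means}
There is a $C_1$ such that $\|F*\gamma_w\|_1\leq1/L$ whenever $\rho\leq L^{-C_1}$ and $w\geq\rho L^{C_1}$.
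\end{lem}

\begin{proof}
Put $N=2d+4$ and $X=L(JL^N)^a$. Choose $b$ with $X^{d+2}L^{-2b}\leq L^{-N}$, and apply Lemma~\ref{lem:coarse}. Take $C_1\geq b^*$ large enough for \eqref{eq:generic}.

For active $\omega$, the thickness $\tau_\omega=1/\|B_\omega\|$ is at most $\rho L^{b^*}\leq w$. So $\gamma_w$ is the convolution of $\gamma_{\tau_\omega}$ with a probability measure. Let $\nu_\omega$ be the law of $\tau_\omega B_\omega Z$, where $Z$ has density $\gamma_1$. The triangle inequality and a change of variables give
\[
\|F*\gamma_w\|_1\leq L^{-2}+\sum_{\omega\text{ active}}p_\omega\|\widetilde G_\omega*\nu_\omega\|_1.
\]
The measure $\nu_\omega$ gives mass $O(L^{-2})$ to $\{|y|>L^2\}$. By the Cauchy--Schwarz inequality on the $L^2$-neighbourhood of $\Omega$,
\[
\|\widetilde G_\omega*\nu_\omega\|_1\lesssim L^d\|\widetilde G_\omega*\nu_\omega\|_2+L^{-2}.
\]
By Plancherel's theorem,
\[
\sum_\omega p_\omega\|\widetilde G_\omega*\nu_\omega\|_2^2=\sum_\omega p_\omega\int\big|\widehat{\widetilde G_\omega}(\xi)\big|^2e^{-2\pi\tau_\omega^2|B_\omega^\tp\xi|^2}\,d\xi.
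\]
By Lemma~\ref{lem:coarse}(iii), the frequencies $|\xi|\leq X$ contribute $O(X^{d+2}L^{-2b})=O(L^{-N})$. For $|\xi|>X$, inequality \eqref{eq:generic} gives $\tau_\omega|B_\omega^\tp\xi|>L$ outside a set of words of weight $1/(JL^N)$. Within one class the function $\widetilde G_\omega$ is fixed, and its $L^2$-norm is $O(1)$. The exceptional words therefore contribute $O(1/(JL^N))$ in each class, and $O(L^{-N})$ in total. The other words contribute $O(e^{-L^2})$.

A last application of the Cauchy--Schwarz inequality gives $\|F*\gamma_w\|_1\lesssim L^{-2}+L^{d-N/2}\lesssim L^{-2}$.
\end{proof}

\begin{lem}\label{lem:atoms}
There is a $C_2$ such that, if $\rho\leq L^{-C_2}$, then the integral of $|\widehat F|^2$ over any ball of radius $1/(\rho L^{C_2})$ is at most $1/L$.
\end{lem}

\begin{proof}
Let $\xi_0$ be the centre of the ball. Put $w=\rho L^{C_2}$ and $w_1=\rho L^{2C_1}$, and take $C_2\geq2C_1+2a+2$ large. Lemma~\ref{lem:means}, with $L^2$ in place of $L$, gives $\|F*\gamma_{w_1}\|_2^2\leq\|F*\gamma_{w_1}\|_1\leq L^{-2}$. This settles the case $|\xi_0|\leq1/w_1$.

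Suppose that $|\xi_0|>1/w_1$, and let $\Gamma(x)=\exp(2\pi\mathrm i\ip{\xi_0}x)\gamma_w(x)$. Then $\widehat\Gamma\gtrsim1$ on the ball, and $|F*\Gamma|\leq1$. So it is enough to prove that $\|F*\Gamma\|_1\lesssim L^{-2}$.

Choose a unit vector $z\perp\xi_0$. By Lemmas~\ref{lem:flat} and~\ref{lem:nonconc}, the words of length $n$ satisfy $|\ip{\nn_\omega}z|\geq L^{-2a}/2$ outside a set of weight $L^{-2}$. The exceptional words contribute $O(L^{-2})$. For any other word, the component of $\xi_0$ orthogonal to $\nn_\omega$ has length at least $L^{-2a}|\xi_0|/2$. Hence there is a vector $v\perp\nn_\omega$ with $\ip{\xi_0}v=1/2$ and $|v|\leq w_1L^{2a}$.

Let $f=\Psi_{B_\omega}\circ\phi_\omega^{-1}$, and assume that $f\neq0$. By (R2), (R3) and Lemma~\ref{lem:flat},
\[
\|f(\cdot+v)-f\|_1\leq p_\omega L\cdot r^{2n/3}\frac L\rho\cdot w_1L^{2a}\leq p_\omega L^{-2},
\]
provided that $C_2$ is large. On the other hand, translation by $v$ reverses the sign of the exponential in $\Gamma$. So $\|\Gamma(\cdot+v)+\Gamma\|_1\lesssim|v|/w\leq L^{-2}$. The identity
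\[
2f*\Gamma=\big(f-f(\cdot+v)\big)*\Gamma+f*\big(\Gamma(\cdot+v)+\Gamma\big)
\]
now gives $\|f*\Gamma\|_1\lesssim p_\omega L^{-2}$. Sum over $\omega$.
\end{proof}

\subsection{Derivatives of ripples}

\begin{lem}\label{lem:deriv}
There exist $C_4\geq C_3\geq1$ with the following property. Suppose that $\rho\leq L^{-C_4}$, and let $h$ have density $\gamma_{\rho L^{C_3}}$. Then there are ripples $F_h$ of type $(\rho,L^{C_4})$ such that $\E\|\Delta_hF-2F_h\|_1\leq1/L$.
\end{lem}

\begin{proof}
Define $C_3$ by $L^{C_3}=L^{4C_2+1}(JL^4)^a$, and apply Lemma~\ref{lem:coarse} with $b=C_3+5$. Take $C_4\geq b^*+1$ large enough for \eqref{eq:generic} to hold with $N=4$. The event $|h|>\rho L^{C_3+2}$ has probability $O(L^{-2})$, and on it we put $F_h=0$. Otherwise,
\begin{equation}\label{eq:shift}
\|B\||h|\leq L^{-2}\quad\text{whenever }G_B\neq0.
\end{equation}
In this case, define
\[
\Theta_B=\Delta_{Bh}G_B,\qquad I_h(B)=\int\Theta_B,\qquad\Psi'_B=\frac12\Big(\Theta_B-\frac{I_h(B)}{|\Omega|}\one_\Omega\Big).
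\]
We check that $\Psi'$ is a profile of type $(\rho,L^{C_4})$. Conditions (R1)--(R3) follow directly from Lemma~\ref{lem:coarse}(ii). For (R4), we may assume that $D(B,B')\leq1$ and $G_B\neq0$. Then $|(B-B')h|\lesssim D(B,B')$ by \eqref{eq:shift}. So (R3) and (R4) for $G$ give $\|\Theta_B-\Theta_{B'}\|_1\lesssim L^{b^*}D(B,B')$, as required.

Let $F_h$ be the ripple of level $n-m$ with profile $\Psi'$. If $x$ and $x+h$ lie in the same piece $\Omega_\omega$ of this level, then $\Delta_hF(x)=\Theta_{B_\omega}(\phi_\omega^{-1}x)$. By \eqref{eq:shift}, the points $x$ of an active piece for which $x+h$ leaves that piece have volume $O(p_\omega L^{-2})$. Hence
\[
\|\Delta_hF-2F_h\|_1\lesssim L^{-2}+\sum_{\omega\text{ active}}p_\omega|I_h(B_\omega)|.
\]
By Lemma~\ref{lem:coarse}(iv), $I_h(B_\omega)$ differs by $O(L^{-2})$ from $\widetilde I_\omega=\int\Delta_{B_\omega h}\widetilde G_\omega$. By the Cauchy--Schwarz inequality, it remains to show that $\sum_\omega p_\omega\E|\widetilde I_\omega|^2\lesssim L^{-4}$, where $h$ is now unrestricted. Plancherel's theorem gives
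\[
\E|\widetilde I_\omega|^2=\iint\big|\widehat{\widetilde G_\omega}(\xi)\big|^2\big|\widehat{\widetilde G_\omega}(\xi')\big|^2\exp\big(-\pi\rho^2L^{2C_3}|B_\omega^\tp(\xi-\xi')|^2\big)\,d\xi\,d\xi'.
\]

Fix a class. Its function $\widetilde G_\omega$ is a ripple of type $(\widetilde\rho,L^4)$, where $\widetilde\rho=\rho\|B_{\widetilde\omega}\|\leq L^{1-b}\leq L^{-4C_2}$. By Lemma~\ref{lem:atoms}, the pairs with $|\xi-\xi'|\leq1/(\widetilde\rho L^{4C_2})$ contribute $O(L^{-4})$ to this integral. For any other pair, apply \eqref{eq:generic} to $\xi-\xi'$. Outside a set of weight $1/(JL^4)$, the words of the class satisfy
\[
\rho L^{C_3}|B_\omega^\tp(\xi-\xi')|\geq L^{C_3-4C_2}(JL^4)^{-a}\,\frac{\rho\|B_\omega\|}{\widetilde\rho}\gtrsim L.
\]
For these words the exponential is $O(L^{-4})$. The exceptional words contribute $O(1/(JL^4))$ in each class. Summing over at most $J$ classes gives the required bound.
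\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
For $k=1$ we have $\U_1(F,w)=\int F\,(F*\gamma_w)\leq\|F*\gamma_w\|_1$, and Lemma~\ref{lem:means} applies.

For $k\geq2$, put $C(k)=2C_4C(k-1)$, and apply Lemma~\ref{lem:deriv} with $L^2$ in place of $L$. The vector $h$ then has width $\rho L^{2C_3}\leq w$. Reducing the width of $h_k$ to this value does not decrease $\U_k$. On functions bounded by $2$, the quantity $\U_{k-1}(\cdot,w)$ is Lipschitz for the $L^1$-norm. Therefore
\[
\U_k(F,w)\leq\E\,\U_{k-1}(\Delta_hF,w)\lesssim\E\,\U_{k-1}(F_h,w)+L^{-2}.
\]
Each $F_h$ is a ripple of type $(\rho,L^{2C_4})$. By induction, $\U_{k-1}(F_h,w)\leq L^{-2C_4}$. Hence $\U_k(F,w)\lesssim L^{-2}$, and so $\U_k(F,w)\leq1/L$.
\end{proof}

\end{document}
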